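# Partial avalanches and the critical seed size in the Anderson chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal seed attached to an Anderson chain has been predicted to thermalize a finite fraction of the orbitals, leaving the rest localized, once the mean localization length $[\xi]$ exceeds $\xi_c=2/\log 2$. We prove this for the random-field XX chain coupled to a random-matrix seed. The proof holds in a wide-band limit in which the seed directly thermalizes only $l_{\rm dir}\ll L$ of the $L$ orbitals, and it does not assume eigenstate thermalization. The thermal fraction and its spatial profile take the predicted values. The predicted critical behaviour, however, is incorrect. The seed size needed for an avalanche diverges as $([\xi]-\xi_c)^{-1}$ rather than $([\xi]-\xi_c)^{-2}$. At threshold, a seed absorbs $l_{\rm dir}^{2+o(1)}$ orbitals rather than of order $l_{\rm dir}$.

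## I. Introduction

All orbitals of a disordered free-fermion chain are localized [1]. Their occupations are local conserved quantities, or l-bits. A single interacting region can destroy this structure. De Roeck and Huveneers (DRH) observed that each l-bit absorbed by a thermal seed doubles its density of states, so that the growing bubble can absorb ever more weakly coupled l-bits [2]. The process runs away if the localization length exceeds $\xi_c=2/\log2$.

Crowley and Chandran (CC) extended this argument to the Anderson chain, where the localization length $\xi$ depends on energy [3]. They predicted that the control parameter is
$$\delta=[\xi]/\xi_c-1,$$
where $[\xi]$ is the average over orbitals. For $\delta>0$, a large seed should absorb a fraction $f$ of the l-bits, given by the largest solution of
$$f=\big[\min(1,f\xi/\xi_c)\big].\tag{1}$$
They also predicted that a seed which directly thermalizes $l_{\rm dir}$ l-bits typically starts an avalanche only if $l_{\rm dir}\gtrsim\delta^{-2}$. Smaller seeds should stall after absorbing of order $l_{\rm dir}$ l-bits.

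How much of this picture is established? The argument assumes that the bubble obeys the eigenstate thermalization hypothesis (ETH) at every stage. Its support comes from numerics on small systems [3–6]. De Roeck and Hannani proved localization in the related quantum sun model, far on the localized side of the threshold [7]. Delocalization has been proved for ultrametric random matrices, which have a similar hierarchy [8]. Ref. [9] reviews the mathematical situation. We know of no published proof of a partial avalanche.

Here we analyse the Hamiltonian of CC without assuming ETH. We send the dimension and bandwidth of the seed to infinity at fixed $l_{\rm dir}$, the only seed parameter in the two predictions. We then take long chains, $L\gg l_{\rm dir}$.

Our first result is that partial avalanches occur. For $\delta>0$, typical eigenstates are maximally mixed on $fL+o(L)$ l-bits and pure on $(1-f)L+o(L)$ others, with $f$ given by Eq. (1). On an interval of disorder strengths, $0<f<1$.

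Our second result corrects the critical theory. The scaling variable is $\delta\,l_{\rm dir}$ rather than $\delta^2l_{\rm dir}$, so much smaller seeds suffice (Table I). The mechanism is first passage of a random walk. Thiery, Müller and De Roeck used such a picture within a renormalization scheme [10]. We derive it from a Hamiltonian.

| Regime | Number of l-bits absorbed |
|---|---|
| $\delta\ge l_{\rm dir}^{-1+\kappa}$ | $(f+o(1))L$ |
| $\lvert\delta\rvert\le l_{\rm dir}^{-1-\kappa}$ | $l_{\rm dir}^{2+o(1)}$ |
| $\delta\le-l_{\rm dir}^{-1+\kappa}$ | $(1+o(1))\,l_{\rm dir}/\lvert\delta\rvert$ |

*Table I. Size of the thermal bubble near threshold, for any fixed $0<\kappa<1$.*

Sec. II defines the model and the limit. Sec. III gives conditions under which a bubble grows or stops. We apply them to partial avalanches in Sec. IV and to the threshold in Sec. V, and discuss the scope of the results in Sec. VI. The appendices prove the two propositions used in the main text.

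## II. Model

Following CC, we take
$$H=H_{\rm T}+J(s_{\rm T}^xs_1^x+s_{\rm T}^ys_1^y)+J\sum_{n=1}^{L-1}(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y)+\sum_{n=1}^Lh_ns_n^z .$$
The fields $h_n$ are independent and uniform on $[-h,h]$. The seed has even dimension $d_0$ and contains the spin $s_{\rm T}$. Its Hamiltonian $H_{\rm T}$ is drawn from the Gaussian orthogonal ensemble (GOE), with bandwidth $4W_{\rm T}$ and central density of states $\rho_0=d_0/\pi W_{\rm T}$. Square brackets denote averages.

### A. l-bit basis

A Jordan–Wigner transformation of the chain gives, up to a constant,
$$H=H_{\rm T}+\sum_\alpha\epsilon_\alpha f_\alpha^\dagger f_\alpha+\frac J2\sum_\alpha\phi_1^\alpha\,(s_{\rm T}^+f_\alpha+{\rm h.c.}),$$
where the normalized orbitals solve
$$\tfrac J2(\phi_{n+1}+\phi_{n-1})+h_n\phi_n=\epsilon\phi_n.\tag{2}$$
We order the l-bits by decreasing coupling, so that $x_\alpha=-\log|\phi_1^\alpha|$ increases with $\alpha$. Configurations of the l-bits are written $\sigma\in\{0,1\}^L$.

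The $2^L$ chain energies are almost surely distinct. Indeed, their discriminant is a polynomial in the fields, and it is non-zero when the fields are large and widely separated.

### B. The wide-band limit

Define
$$c_0=\frac{J\rho_0}{2\sqrt{d_0}},\qquad l=\log c_0,\qquad \lambda_\alpha^2=\tfrac12c_0^2e^{-2x_\alpha}.$$
Here $\lambda_\alpha$ is the root-mean-square matrix element for flipping l-bit $\alpha$, in units of the seed level spacing. The bare seed hybridizes the l-bits with $x_\alpha\lesssim l$, and the length used by CC is $l_{\rm dir}=[\xi]\,l+O(1)$.

We first take $d_0\to\infty$ with $W_{\rm T}\propto\sqrt{d_0}$, so that $c_0$ is fixed. We then take $L\to\infty$ with
$$h\to h_*\in(0,\infty),\qquad(\log L)^A\ll l\ll L\quad\text{for every }A.\tag{3}$$
"With high probability" refers to this order of limits. The constants $C,c>0$ may change from line to line but do not depend on $L$, $l$ or $d_0$.

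### C. Localization lengths

Let $g(\epsilon)$ be the density of states of Eq. (2), and $1/\xi(\epsilon)$ its Lyapunov exponent. Functions of $\xi$ are averaged with weight $g$.

We use the following standard facts [11,12]. The support of $g$ is the band $|\epsilon|\le J+h$, and $g\le1/2h$. The length $\xi$ is finite, positive and continuous in $(\epsilon,h)$. It obeys the Thouless formula
$$1/\xi(\epsilon)=\int g(\epsilon')\log(2|\epsilon-\epsilon'|/J)\,d\epsilon'.$$
We write $\xi_{\min}$ and $\xi_{\max}$ for its extremes on the band.

The mean $[\xi]$ diverges as $h\to0$ and vanishes as $h\to\infty$. Let $h_c$ be the smallest $h$ with $\delta=0$.

The function $\xi$ is not constant on the band. Otherwise $g$ would have constant logarithmic potential there, and would be the arcsine density, which is unbounded. Hence
$$\xi_{\min}<\xi_c<[\xi]\tag{4}$$
on an interval of $h$ just below $h_c$.

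## III. Growing and stopping a thermal bubble

Suppose that the first $\alpha-1$ l-bits have been absorbed. The DRH estimate for the squared ratio of matrix element to level spacing of the next one is
$$\mathcal G_\alpha=2^\alpha\lambda_\alpha^2.$$
Define $k_-\le k_+$ by
$$k_\mp=\max\{k\le L:\ \mathcal G_\alpha\ge L^{\pm12}\text{ for all }\alpha\le k\}.$$
For an eigenstate of $H$, let $P_-$ be the joint distribution of the occupations of the l-bits $\alpha\le k_-$. Let $P_+$ be that of the l-bits $\alpha>k_+$.

**Proposition 1.** *Fix an energy $E$ and fields for which the chain energies are distinct. Let $L$ be large and $L^7\le c_0\le e^L$. For all sufficiently large $d_0$, the following holds with probability at least $1-CL^{-1/4}$ over the seed. All but a fraction $L^{-1/4}$ of the eigenstates within $L^{11}/\rho_0$ of $E$ satisfy*
$$2^{k_-}\sum P_-^2\le1+L^{-1/2},\qquad\max P_+\ge1-L^{-1}.\tag{5}$$
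*Their reduced density matrices on the chain are diagonal in the l-bit basis, up to $Ce^{-L}$ in trace norm.*

We call these eigenstates typical. In them, the first $k_-$ l-bits are jointly maximally mixed and the last $L-k_+$ are frozen, up to vanishing errors. The entanglement entropy $S$ between seed and chain therefore obeys
$$k_-\log2-C\le S\le k_+\log2+C.\tag{6}$$

The proof has three parts. Appendix A reduces $H$ to a Wegner orbital model [13] on the hypercube of l-bit configurations. Appendix B proves the first inequality in Eq. (5) by bounding the squared resolvent with a classical Markov chain. Appendix C proves the second by fractional moments.

To locate $k_\pm$, we introduce the counting function and the *margin*
$$N(x)=\#\{\alpha:x_\alpha\le x\},\qquad\Phi(x)=l+N(x)/\xi_c-x.$$
Since $\frac12\log\mathcal G_\alpha=l+(\alpha-1)/\xi_c-x_\alpha$, we obtain two conditions.

- *Growth condition:* if $\Phi(y)\ge6\log L$ for all $0\le y\le x$, then $k_-\ge N(x)$.
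- *Stopping condition:* if $\Phi(x)\le-6\log L$, then $k_+\le N(x)$.

The stopping condition applies even if $\Phi$ becomes positive again at larger $x$.

## IV. Partial avalanches

### A. Counting l-bits by coupling strength

For $L'\le L$, let
$$N_{L'}(x)=\sum_{n\le L'}\ \sum_{\alpha:\,x_\alpha\le x}|\phi_n^\alpha|^2,$$
so that $N_L=N$. Put $\ell=\lceil(\log L)^2\rceil$. By Eq. (3), $\ell=l^{o(1)}$.

**Proposition 2.** *(a) For any given $L'\le L$, with high probability,*
$$\big|N_{L'}(x)-[\min(L',x\xi)]\big|\le\ell^C\sqrt{1+x}\quad\text{for all }x\ge0.\tag{7}$$
*(b) For $l\le x\le L/2\xi_{\max}$,*
$$N(x-C\ell)\le[\xi]x+Z(x)+\mathcal E,\qquad[|\mathcal E|]\le\ell^Cx^{1/4}.\tag{8}$$
*Here $Z(x)=\sum_{n\le x\xi_{\max}}F_n$. Each $F_n$ has mean zero, is bounded by $C$, and depends only on the fields within distance $\ell$ of $n$. Moreover, ${\rm Var}\,Z(x)\ge cx$.*

Appendix D gives the proof. It makes no independence assumption about the couplings $x_\alpha$, which all depend on the fields near the seed.

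### B. The thermal fraction and its profile

**Theorem 1.** *There is a constant $A_0$ such that the following holds in the limit (3) whenever $\delta\,l\ge(\log L)^{A_0}$. Let $f$ be the largest solution of Eq. (1) at $h_*$. With high probability,*
$$k_\pm=fL+o(L),$$
*and typical eigenstates have $S=fL\log2+o(L)$. For each $s\in[0,1]$,*
$$\frac1L\sum_{n\le sL}\ \sum_{\alpha\le k_\pm}|\phi_n^\alpha|^2\to\big[\min(s,f\xi/\xi_c)\big]\tag{9}$$
*in probability.*

*Proof.* Let $\psi(t)=[\min(1,t\xi)]/\xi_c-t$. This function is concave and equals $\delta t$ for $t\le1/\xi_{\max}$. At $h_*$, its largest zero is $t_*=f/\xi_c$. By Eq. (7),
$$\Phi(x)=l+L\psi(x/L)+O(\ell^C\sqrt{1+x}).\tag{10}$$

Fix $0<\theta<1$. For large $L$ we have $\psi(t)\ge c_\theta\delta t$ on $0\le t\le(1-\theta)t_*$. If $\delta(h_*)>0$, this follows from concavity and continuity in $h$. If $\delta(h_*)=0$, then $t_*=1/\xi_{\max}$ and $\psi=\delta t$ on this range.

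Minimizing over $x\le(1-\theta)t_*L$ gives
$$\Phi(x)\ge l+c_\theta\delta x-\ell^C\sqrt{1+x}\ \ge\ l-C_\theta\ell^{2C}/\delta\ \ge\ l/2,$$
provided $A_0$ is large enough. The growth condition thus holds at $x=(1-\theta)t_*L$.

On the other hand, $\psi((1+\theta)t_*)\le-c_\theta$ and $l\ll L$. The stopping condition thus holds at $x=(1+\theta)t_*L$.

Now apply Eq. (7) at these two values of $x$, with $L'=L$ and with $L'=\lfloor sL\rfloor$, and let $\theta\to0$. This gives $k_\pm$ and Eq. (9). The entropy follows from Eq. (6). ∎

The theorem covers every fixed $h<h_c$. Eq. (1) gives $f\ge\xi_c/\xi_{\max}>0$ whenever $f<1$, and $f=1$ requires $\xi_{\min}\ge\xi_c$. On the interval (4), an extensive thermal bubble therefore co-exists with extensively many frozen l-bits.

Direct coupling cannot produce this bubble. The last l-bits absorbed have $\lambda_\alpha=e^{-fL/\xi_c+o(L)}$, so their bare matrix elements are exponentially smaller than the level spacing of the seed.

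## V. Avalanches near threshold

For $x\le L/\xi_{\max}$, Eq. (10) describes a walk that starts at height $l$, has drift $\delta$, and fluctuates by about $\sqrt x$. The drift dominates beyond $x\sim\delta^{-2}$. Before that point the walk descends by only about $\delta^{-1}$. This depth is what the seed must exceed.

**Theorem 2.** *Take the limit (3) with $h_*=h_c$. Fix $0<\kappa<1$ and let $L\ge l^{2+\kappa}$. With high probability,*
$$k_\pm=\begin{cases}(\xi_c/\xi_{\max}+o(1))\,L,&\delta\ge l^{-1+\kappa},\\[2pt] l^{2+o(1)},&|\delta|\le l^{-1-\kappa},\\[2pt](1+o(1))\,\xi_c\,l/|\delta|,&\delta\le-l^{-1+\kappa}.\end{cases}$$

*Proof.* The first case is Theorem 1.

In the third case, put $x_0=l/|\delta|\le l^{2-\kappa}$. For $x\le2x_0$, Eq. (10) gives $\Phi(x)=l-|\delta|x+o(l)$. For any fixed $0<\theta<1$, the growth condition holds at $(1-\theta)x_0$ and the stopping condition at $(1+\theta)x_0$. Eq. (7) then gives the claim.

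In the second case, Eq. (10) gives $\Phi(x)\ge l/2$ for $x\le l^2/\ell^{2C+1}$. Hence $k_-\ge l^{2-o(1)}$.

For the upper bound, fix $0<\theta<\kappa$ and an integer $m$. Consider the scales
$$y_j=l^{2+\theta j/m},\qquad j=1,\dots,m.$$
At each of them, $l+|\delta|y_j=o(\sqrt{y_j})$. For $j\ge2$, remove from $Z(y_j)$ the terms with $n\le y_{j-1}\xi_{\max}+2\ell$. The removed part has variance at most $C\ell y_{j-1}=o(y_j)$.

The $m$ remaining sums depend on disjoint sets of fields and are independent. Each has variance at least $cy_j/2$. Each is asymptotically normal by the central limit theorem for locally dependent variables [14], since the dependence range is $y_j^{o(1)}$.

A normal variable lies more than one standard deviation below its mean with probability greater than $0.15$. By Eq. (8), with probability at least $1-0.85^m-o(1)$, some $j$ therefore has $\Phi(y_j-C\ell)\le-c\sqrt{y_j}$. The stopping condition gives $k_+\le Cl^{2+\theta}$. Since $m$ and $\theta$ are arbitrary, the claim follows. ∎

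The critical seed size is thus $l_{\rm dir}=\delta^{-1+o(1)}$. If $[\xi]$ crosses $\xi_c$ with non-zero slope, as the numerics of CC indicate, this is $|h-h_c|^{-1+o(1)}$.

The disagreement with Ref. [3] is explicit at $\delta=l^{-3/4}$. There the proposed mean thermal fraction, proportional to $\exp(-{\rm const}/\delta^2l_{\rm dir})$, tends to zero. By Theorem 2, the fraction tends to $\xi_c/\xi_{\max}$.

The difference arises because CC require direct coupling to carry the bubble to the Harris–Luck length $\delta^{-2}$. At threshold, however, the entropy of the absorbed l-bits compensates on average for the decay of the couplings. A bubble of size $l_{\rm dir}$ still has its full margin $l$, and fluctuations need a distance of about $l^2$ to remove it. The length $\delta^{-2}$ does survive, as the size of the bubble at the crossover $l\sim|\delta|^{-1}$.

## VI. Discussion

For the Anderson-seed model in the wide-band limit, we have shown the following.

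1. A seed that directly thermalizes a vanishing fraction of the chain causes an avalanche when $[\xi]>\xi_c$. Its fraction and spatial profile are those predicted by CC.
2. On an interval of disorder strengths, typical eigenstates have extensive entanglement with the seed and extensively many frozen l-bits.
3. The critical seed size diverges with exponent $1$, and the bubble at threshold has size $l_{\rm dir}^{2+o(1)}$.

There are two restrictions. The limit $d_0\to\infty$ is taken before $L\to\infty$, and $l_{\rm dir}$ must grow faster than every power of $\log L$. A seed of fixed finite dimension on an infinite chain is therefore not covered. We expect the same exponents there, because Proposition 2 concerns the chain alone, but we have not proved this.

The avalanche probability at $\delta\,l_{\rm dir}$ of order one also remains open. It need not follow the Brownian first-passage law, since each field affects $N(x)$ over a range of $x$.

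## Appendix A: Reduction to block models

We measure energies from $E$ in units of $1/\rho_0$ and write $d=d_0$. In the product basis of seed eigenstates and l-bit configurations,
$$H=D+X,\qquad D=\bigoplus_\sigma D_\sigma,\qquad X=c_0\sqrt d\sum_\alpha\phi_1^\alpha\,(O^Ts_{\rm T}^+O\otimes f_\alpha+{\rm h.c.}).$$
Here $D$ is diagonal, and $O$ is Haar distributed on $SO(d)$ and independent of $D$.

We compare $H$ with two *block models*. In both, the $d\times d$ blocks $D_\sigma$ are independent. The matrix $X$ is real symmetric and connects only configurations that differ in one l-bit $\alpha$, through independent $\mathcal N(0,\lambda_\alpha^2)$ entries.

- In the *GOE model*, $D_\sigma$ is a GOE matrix with unit level density at the origin.
- In the *Lorentzian model* [15], $D_\sigma=\frac{id}\pi(1-U_\sigma)(1+U_\sigma)^{-1}$, with $U_\sigma$ drawn from the circular orthogonal ensemble.

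Diagonalizing these blocks leaves the law of $X$ unchanged.

In all three models, the number $n(I)$ of eigenvalues of $D_\sigma$ in an interval $I$ satisfies
$${\rm Prob}\Big(\Big|n(I)-\int_I\varrho\,\Big|>t\Big)\le Ce^{-ct^2/(|I|+t)},\tag{A1}$$
where $\varrho\le1$ is the semicircular or Lorentzian density. For the unitary ensembles this is Bernstein's inequality, since $n(I)$ is a sum of independent Bernoulli variables [16] with mean $\int_I\varrho+O(1)$ [17]. It passes to the orthogonal ensembles because alternate levels of two superposed orthogonal spectra form a unitary spectrum [18].

Let $P_r$ project onto $|D|\le r$. Let $H_r$ be the restriction of $H$ to this subspace, and let $G_r=(H_r-i)^{-1}P_r$.

**For fixed $r$, the three truncations have the same limit in law.**

*Proof.* The spectra of the $D_\sigma$ in $[-r,r]$ converge to independent ${\rm Sine}_1$ processes. For the block models this is the usual bulk limit.

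In the physical model, the blocks sample one GOE spectrum in windows separated by of order $\sqrt d$ level spacings. These windows lie in a bounded interval of the argument of the Hermite functions. The Hermite asymptotics are uniform there, so the Pfaffian kernel [16] converges uniformly to the ${\rm Sine}_1$ kernel. That kernel vanishes at large separation, and the correlation functions factorize.

For large $d$, the windows contain disjoint sets of seed levels. Finitely many off-diagonal entries of $\sqrt d\,O^Ts_{\rm T}^+O$ converge to independent $\mathcal N(0,\frac12)$ variables. To see this, construct the columns of $O$ by Gram–Schmidt from Gaussian vectors and apply the central limit theorem. Fermionic signs do not affect the law of independent centred Gaussians. ∎

We call the common limit the *limit model*.

**For $r\ge e^{CL}$ and large $d$, each model satisfies $\|(H-i)^{-1}-G_r\|\le e^{CL}r^{-1/8}$ with probability at least $1-e^{-L}$.**

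*Proof.* In this proof $\lesssim$ hides factors $e^{CL}$. We show that $\|G_{2r}-G_r\|\lesssim r^{-1/8}$, except with probability $\lesssim e^{-r^c}$. Summing over dyadic $r$ then gives the claim.

Let $Q=P_{2r}-P_r$ and $P'=P_{r^{3/4}}$. Write $QD^{-1}=F_+-F_-$ in terms of its positive and negative parts. Eq. (A1) and partial summation give
$${\rm rank}\,P_{2r}\lesssim r,\qquad{\rm rank}\,P'\lesssim r^{3/4},\qquad|{\rm tr}_\sigma F_+-{\rm tr}_\sigma F_-|\le r^{-1/5}.$$
The last bound uses the symmetry of $\varrho$. In the physical model, the shift of $O(\sqrt d)$ spacings breaks this symmetry only by $O(d^{-1/4})$.

Condition on $D$. For unit vectors $u,v$, the variable $\langle v,Xu\rangle$ is centred and sub-Gaussian on a scale $\lesssim1$. In the physical model this follows from concentration on $SO(d)$ [16], as its Lipschitz constant is $\lesssim\sqrt d$. A net argument gives $\|P_{2r}XP_{2r}\|\lesssim\sqrt r$.

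Consequently $\|DG_r\|,\|DG_{2r}\|\lesssim\sqrt r$, and
$$\|(1-P')G_r\|,\ \|(1-P')G_{2r}\|\lesssim r^{-1/4}.$$
The Schur complement formula gives $P_rG_{2r}P_r-G_r=P_rG_{2r}\Sigma G_r$, where
$$\Sigma=P_rXQ(QHQ-i)^{-1}QXP_r.$$
We have $\|\Sigma\|\lesssim1$, and replacing the inner resolvent by $D^{-1}$ changes $\Sigma$ by $\lesssim r^{-1/2}$. It remains to bound $P'X(F_+-F_-)XP'$.

Fix a unit vector $u$. The law of the component $(Xu)_\tau$ is invariant under rotations that fix all $2^L$ components of $u$. Its covariance is therefore a scalar $\gamma_\tau$ plus a matrix of rank at most $2^L$, both $\lesssim1$. Thus $[\|F_\pm^{1/2}Xu\|^2]$ equals $\sum_\tau\gamma_\tau{\rm tr}_\tau F_\pm$ up to $\lesssim1/r$. The two means differ by $\lesssim r^{-1/5}$.

The norms $\|F_\pm^{1/2}Xu\|$ have sub-Gaussian fluctuations on a scale $\lesssim r^{-1/2}$. A net in the range of $P'$ bounds all their deviations by $\lesssim(r^{3/4}/r)^{1/2}=r^{-1/8}$. ∎

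**The models have matching eigenstates.**

*Proof.* Set $R=L^{11}$. By Theorem 3 of Ref. [19], the probability that the GOE model has two eigenvalues in an interval $I$ is at most $(C2^L|I|)^2$, uniformly in $d$. With probability at least $1-e^{-L}$, all its gaps in $[-3R,3R]$ therefore exceed $e^{-4L}$.

Choose $r=e^{C_1L}$ with $C_1$ large, and couple the three models so that their truncations converge to the same limit. Their resolvents then differ by much less than these gaps. With probability $1-Ce^{-L}$, the eigenvalues in $[-2R,2R]$ and their eigenvectors match those of the limit model to within $e^{-L}$. ∎

Each inequality in Eq. (5) may thus be proved in whichever model is convenient. In the physical model, a vector in the range of $P_r$ uses disjoint seed levels for different $\sigma$. This proves the statement about diagonality in Proposition 1.

## Appendix B: The first $k_-$ l-bits are absorbed

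We use the limit model with $r=e^{C_1L}$ and $k=k_-$. Self-consistent equations for squared resolvents are familiar from band matrices [20], and moment recursions by integration by parts from Ref. [21]. Here we keep the errors in the form of a conserved current, so that they only perturb the rates of a Markov chain.

### 1. Set-up

Put
$$s=\sum_\alpha\lambda_\alpha^2=\tfrac12c_0^2,\quad\vartheta=L^{-2},\quad b=L^{-9},\quad\eta_*=2^{-k}L^{10},\quad p=\lceil C_2L\rceil.$$
In this appendix, a quantity is *negligible* if it is at most $e^{CL}2^{-p}$ with $C$ independent of $C_2$. We choose $C_2$ last and large.

By Eq. (A1), with probability at least $1-e^{-L}$, every block satisfies $|n(I)-|I||\le C(L^4+|I|)^{3/4}$ for all $I\subset[-r,r]$. Since $s\ge L^{14}/2$, integration by parts gives
$$|{\rm tr}(D_\sigma-w)^{-1}-i\pi|\le\vartheta/16\qquad({\rm Im}\,w\ge s,\ |w|\le3r^{3/4}).\tag{B1}$$
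We fix such a $D$ and average over $X$ only.

Let $G=(H-z)^{-1}$, where $|{\rm Re}\,z|\le r^{3/4}$ and $\eta={\rm Im}\,z\in[\eta_*,r^{3/4}]$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, define
$$m_\sigma={\rm tr}\,G_{\sigma\sigma},\quad T_{\sigma\tau}=\|G_{\sigma\tau}\|_2^2,\quad y_{\sigma\tau}=\frac{T_{\sigma\tau}}b,\quad\zeta_\sigma=\frac{m_\sigma-i\pi}\vartheta,$$
$$\Psi=\sum_{\sigma,\tau}y_{\sigma\tau}^p+\sum_\sigma|\zeta_\sigma|^{2p},\qquad\chi=(1-\Psi)_+^p.$$
A *weight* $F$ is any of the functions $\chi$, $\chi y_{\sigma\tau}^p$ and $\chi|\zeta_\sigma|^{2p-2}\bar\zeta_\sigma$. On its support, all $T_{\sigma\tau}\le b$ and all $|m_\sigma-i\pi|\le\vartheta$.

For a matrix $M$ connecting two neighbouring blocks, let $\partial_M=\sum M_{uv}\,\partial/\partial X_{uv}$, with $M$ held fixed. Then $\partial_MG=-G(M+M^T)G$. When $\Psi\le1$, each block of this matrix has trace norm at most $2b\|M\|$, and likewise for $\partial_M\bar G$.

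The derivatives of $y$, $\zeta$ and $\bar\zeta$ are therefore at most $4\sqrt b\|M\|$. Hölder's inequality and $p\ge L$ give $|\partial_M\Psi|\le Cp\sqrt b\|M\|$. Using $t^{q-1}\le2t^q+2^{1-q}$ on $[0,1]$, every weight satisfies
$$|\partial_MF|\le Cp^2\sqrt b\,\|M\|\,(|F|+2^{-p}).\tag{B2}$$
Note that $p^2\sqrt b\ll\vartheta$.

### 2. A Markov chain for the squared resolvent

Call a set of configurations a *fibre* if it is obtained by fixing the first $k$ l-bits.

**For every non-negative weight $F$, configuration $\sigma$ and fibre $\mathcal A$,**
$$\sum_{\tau\in\mathcal A}[FT_{\sigma\tau}]\le(\pi+\vartheta)(1+\vartheta)^k\Big(\frac{2^{-k}}\eta+L^{-11}\Big)[F]+\text{negligible}.\tag{B3}$$

*Proof.* Multiply the $(\tau,\sigma)$ block of $(H-z)G=1$ by $G_{\tau\sigma}^\dagger$. The imaginary part of the trace is
$$\eta T_{\sigma\tau}+\sum_{\tau'}j_{\tau\tau'}=\delta_{\sigma\tau}{\rm Im}\,m_\sigma,$$
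where
$$j_{\tau\tau'}=-{\rm Im}\sum_{u\in\tau,\,v\in\tau'}X_{uv}M_{uv}=-j_{\tau'\tau},\qquad M=\bar G_{\tau\sigma}G_{\sigma\tau'}.$$
Differentiating the resolvent gives
$$\sum_{u,v}\frac{\partial M_{uv}}{\partial X_{uv}}=-m_{\tau'}T_{\sigma\tau}-\bar m_\tau T_{\sigma\tau'}-2\sum_{u,v}({\rm Re}\,G_{uv})M_{uv}.$$
Since $\|M\|_2\le\frac12(T_{\sigma\tau}+T_{\sigma\tau'})$, the last term is at most $\sqrt b\,(T_{\sigma\tau}+T_{\sigma\tau'})$.

Write $t_\tau=[FT_{\sigma\tau}]$, and suppose that $\tau$ and $\tau'$ differ in l-bit $\alpha$. Gaussian integration by parts and Eq. (B2) yield
$$[Fj_{\tau\tau'}]=\pi\lambda_\alpha^2\big\{(1+\theta_{\tau\tau'})t_\tau-(1+\theta_{\tau'\tau})t_{\tau'}+O(2^{-p})\big\},$$
with $\theta_{\tau\tau'}=-\theta_{\tau'\tau}$ and $|\theta_{\tau\tau'}|\le\vartheta$.

Thus $t_\tau$ solves the resolvent equation of a Markov chain in which l-bit $\alpha$ flips at a rate between $(1-\vartheta)\pi\lambda_\alpha^2$ and $(1+\vartheta)\pi\lambda_\alpha^2$. Hence
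$$\sum_{\tau\in\mathcal A}t_\tau\le(\pi+\vartheta)[F]\int_0^\infty e^{-\eta t}\,{\rm Prob}_\sigma(\tau(t)\in\mathcal A)\,dt+\text{negligible}.$$

Compare this chain with independent l-bits that flip towards $\mathcal A$ at the largest allowed rate and away from it at the smallest. Their probability of lying in $\mathcal A$ is a supersolution of the backward equation. Therefore
$${\rm Prob}_\sigma(\tau(t)\in\mathcal A)\le\prod_{\alpha\le k}\frac{1+\vartheta}2\big(1+e^{-2\pi\lambda_\alpha^2t}\big).$$
Expand the product over subsets of $\{1,\dots,k\}$. There are $2^{k-\alpha}$ subsets with smallest element $\alpha$, so the integral is at most
$$(1+\vartheta)^k\Big(\frac{2^{-k}}\eta+\sum_{\alpha\le k}\frac1{2\pi\mathcal G_\alpha}\Big).$$
The definition of $k_-$ now gives Eq. (B3). ∎

### 3. Removing the weight

**The average $[\chi\Psi]$ is negligible.**

*Proof.* For $\eta\ge\eta_*$, the coefficient of $[F]$ in Eq. (B3) is at most $b/8$. Taking $F=\chi y^p$ with $y=y_{\sigma\tau}$ gives
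$$[\chi y^{p+1}]\le\tfrac18[\chi y^p]+\text{negligible}.$$
As $y^p\le4y^{p+1}+4^{-p}$, the average $[\chi y^p]$ is negligible.

Next let $\tau^\alpha$ denote $\tau$ with l-bit $\alpha$ flipped. Define $w=z+\sum_\alpha\lambda_\alpha^2m_{\tau^\alpha}$ and $K=(D_\tau-w)^{-1}$. When $\Psi\le1$, we have $\|K\|\le1/s$, and Eq. (B1) applies to $w$. The resolvent equation reads
$$m_\tau-{\rm tr}K=-\sum_\alpha\big\{{\rm tr}(KX_{\tau\tau^\alpha}G_{\tau^\alpha\tau})+\lambda_\alpha^2m_{\tau^\alpha}{\rm tr}(KG_{\tau\tau})\big\}.$$

Multiply by a weight and integrate the first term by parts, with $M=KG_{\tau\tau^\alpha}$ and $\|M\|\le\sqrt b/s$. We have $\partial G_{uv}/\partial X_{uv}=-G_{uu}G_{vv}-G_{uv}^2$. The first part cancels the second term in braces, and the second part contributes at most $\lambda_\alpha^2b/s$. Differentiating $K$ contributes $\lambda_\alpha^2|\partial_{KM}w|\le2\lambda_\alpha^2b^{3/2}/s$. With Eq. (B2),
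$$|[F(m_\tau-{\rm tr}K)]|\le Cp^2b\,([|F|]+2^{-p}).$$
For $F=\chi|\zeta_\tau|^{2p-2}\bar\zeta_\tau$, this and Eq. (B1) give
$$[\chi|\zeta_\tau|^{2p}]\le\tfrac18[\chi|\zeta_\tau|^{2p-1}]+2^{-p}.$$
The left side is negligible by the same argument as for $y$. ∎

**Except with negligible probability, $\Psi<1/2p$ for all $z$ in the domain.**

*Proof.* Except with negligible probability, $\|X\|\le e^{CL}\sqrt r$. At $\eta=r^{3/4}$, expand $G$ to second order in $X$. The first-order term has no diagonal blocks, so
$$|m_\sigma-{\rm tr}(D_\sigma-z)^{-1}|\le4\|X\|^2/\eta^2.$$
The Ward identity gives $T_{\sigma\tau}\le{\rm Im}\,m_\sigma/\eta$. Thus $\Psi<1/4p$ on this edge of the domain.

At any fixed $z$, we have $\chi\ge\frac12$ when $\Psi\le1/2p$. The event $1/4p\le\Psi\le1/2p$ therefore has negligible probability. The Ward identity also bounds $|\nabla_z\Psi|$ by $e^{CL}$ when $\Psi\le1$. A union bound over a grid of $e^{CL}$ points shows that $\Psi$ cannot cross this interval. ∎

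It follows that $[1-\chi]$ is negligible. Since $m_\sigma=i\pi+O(\vartheta)$ at $\eta_*\ll R$, the window $[-R,R]$ contains $(2+o(1))R2^L$ eigenvalues.

### 4. Eigenstates

Let $\Pi_{\mathcal A}$ project onto a fibre. For eigenstates $i,j$, define
$$\kappa_{ij}=2^k\sum_{\mathcal A}|\langle i|\Pi_{\mathcal A}-2^{-k}|j\rangle|^2.$$
Then $\kappa_{ii}=2^k\sum P_-^2-1$ and $\sum_j\kappa_{ij}\le2^k$. Consider
$$\Theta(z)=\sum_{ij}\frac{\kappa_{ij}}{(E_i-z)(E_j-\bar z)}=2^k\sum_{\mathcal A}\|\Pi_{\mathcal A}G\Pi_{\mathcal A}\|_2^2-\frac1\eta\sum_\sigma{\rm Im}\,m_\sigma .$$
At $\eta=\eta_*$, Eq. (B3) with $F=\chi$ gives $[\Theta]\le C2^L/\eta L$.

Average ${\rm Re}\,z$ over a Cauchy distribution of width $R$. The region $|{\rm Re}\,z|>r^{3/4}$ contributes at most $e^{CL}r^{-1/2}$, because $\int\|G\|_2^2\,d{\rm Re}\,z\le e^{CL}r$. With $R'=R+\eta$, the coefficient of $\kappa_{ij}$ averages to
$$\frac1{2\eta+i(E_i-E_j)}\Big(\frac1{R'+iE_i}+\frac1{R'-iE_j}\Big).$$
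Put $q_i=R'/(R'^2+E_i^2)$. The real part of this expression is at least
$$(q_i+q_j)\Big(\frac{2\eta}{4\eta^2+(E_i-E_j)^2}-\frac1{2R'}\Big).$$

Keep only $i=j$ in the positive term, and use $[\sum_iq_i]=[{\rm Im\,tr}\,G(iR')]\le4\cdot2^L$. This gives
$$\Big[\sum_iq_i\kappa_{ii}\Big]\le C2^L\Big(\frac1L+\frac{2^k\eta_*}R\Big)\le\frac{C2^L}L.$$
Since $q_i\ge c/R$ on $[-2R,2R]$, the mean number of eigenstates there with $\kappa_{ii}>\frac12L^{-1/2}$ is at most $CR2^LL^{-1/2}$. Markov's inequality and Appendix A give the first part of Eq. (5). The transfer is harmless because $2^ke^{-L}\to0$ exponentially.

## Appendix C: The l-bits beyond $k_+$ are frozen

We use the Lorentzian model with $k=k_+<L$, so that $2^k\lambda_\alpha^2\le L^{-12}$ for all $\alpha>k$. The argument is a fractional moment estimate in the spirit of Refs. [19,22].

A *cell* $a$ consists of the $2^k$ blocks that share one configuration of the l-bits $\alpha>k$. Let $P_a$ be its projector and $D_a$ the restriction of $D$ to it.

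### 1. One cell

Let $M=D_a+B$, where $B$ is real symmetric and independent of $D_a$. Replacing every $U_\sigma$ by $\omega U_\sigma$ preserves the law when $|\omega|=1$. For $|\omega|<1$, it gives $D_a$ a positive imaginary part. The mean value property of analytic functions then yields [15]
$$[(M-z)^{-1}]=(B+id/\pi-z)^{-1},\qquad{\rm Im}\,z<0.$$
Hence, for any matrix $Y$ independent of $D_a$,
$$[{\rm tr}\,Y1_I(M)Y^T]\le|I|\,\|Y\|_2^2/d,\qquad[{\rm tr}\,1_I(M)]\le2^k|I|.\tag{C1}$$

Put $q^2=2^k\|Y\|_2^2/d$. The probability of an eigenvalue within $2^{-k}/t$ of zero is at most $2/t$. The other eigenvalues contribute at most $2tq^2$ to the mean of $\|YM^{-1}\|_2^2$. Therefore ${\rm Prob}(\|YM^{-1}\|_2>tq)\le4/t$, and
$$[\|YM^{-1}\|_2^{1/2}]\le4q^{1/2}.\tag{C2}$$
For $Y=1$ we have $q=2^k$.

### 2. Many cells

Let $G^\Lambda$ be the resolvent, at a real energy $E'$, of $H$ restricted to a set $\Lambda$ of cells.

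**For all $\Lambda$ and $a\in\Lambda$, $[\|G^\Lambda P_a\|_2^{1/2}]\le8\cdot2^{k/2}$.**

*Proof.* We use induction on $|\Lambda|$. The Schur complement formula gives $G^\Lambda P_a=M^{-1}-YM^{-1}$, with
$$Y=G^{\Lambda\setminus a}XP_a,\qquad M=P_a(H-E')P_a-P_aXY.$$
The couplings of $a$ to other cells are independent of $G^{\Lambda\setminus a}$. Averaging $\|Y\|_2^2/d$ over them gives $\sum_{\alpha>k}\lambda_\alpha^2\|G^{\Lambda\setminus a}P_{a^\alpha}\|_2^2$.

By Jensen's inequality and the induction hypothesis,
$$[q^{1/2}]\le8\cdot2^{k/2}\sum_{\alpha>k}(2^k\lambda_\alpha^2)^{1/4}\le8L^{-2}2^{k/2}.\tag{C3}$$
Eq. (C2) bounds the required average by $(4+32L^{-2})2^{k/2}$. In the base case $Y=0$. ∎

### 3. Eigenstates

Let $\Lambda$ contain all cells, and let $w_i=\langle i|P_a|i\rangle$. Almost surely the spectrum is simple, and no eigenvalue with $w_i>0$ is a pole of $G^{\Lambda\setminus a}$. The latter holds because the spectral measure on $a$ has a density after averaging over $D_a$.

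The normalized restriction $u$ of $|i\rangle$ to $a$ is a null vector of $M(E_i)$, and $1/w_i=1+\|Yu\|^2$. Since $dM/dE'=-(1+Y^TY)$, the corresponding eigenvalue of $M$ crosses zero with slope $-1/w_i$. Also, $1-w_i\le\min(1,\|Yu\|^2)$.

For an open interval $I$, it follows that
$$\sum_{E_i\in I}w_i(1-w_i)\le\liminf_{t\to0}\frac1{2t}\int_IdE'\,\min\big\{{\rm tr}\,1_{[-t,t]}(M),\ {\rm tr}\,Y1_{[-t,t]}(M)Y^T\big\}.$$
By Fatou's lemma and Eqs. (C1) and (C3), the mean of the left side is at most
$$2^k\int_I[\min(1,4^{-k}q^2)]\,dE'\le8L^{-2}2^k|I|.$$

Now sum over cells and use $\sum_aw_i(1-w_i)\ge1-\max P_+$. The mean number of eigenstates in $(-2R,2R)$ with $\max P_+<1-1/2L$ is at most $CR2^L/L$. Markov's inequality and Appendix A complete the proof of Proposition 1.

## Appendix D: Statistics of the l-bit couplings

We prove Proposition 2. In this appendix, *negligible* means smaller than every power of $1/L$. We extend the fields independently to all of $\mathbb Z$.

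Let $\mu_n=\sum_\alpha|\phi_n^\alpha|^2\delta_{\epsilon_\alpha}$. We use three standard results [11,12], with constants uniform on the band and for $h$ near $h_*$.

- *Spectral averaging.* The average of $\mu_n$ over $h_n$ has density at most $1/2h$.
- *Localization.* The single-particle Green function of any interval obeys $[|G_{nm}(z)|^{1/2}]\le Ce^{-c|n-m|}$, uniformly in ${\rm Im}\,z$.
- *Contraction (Le Page).* After $n$ transfer matrices act on any two initial directions, the mean distance between them is at most $Ce^{-cn}$.

### 1. Reduction to local quantities

Let $u_n(\epsilon)$ solve Eq. (2) with $u_0=0$ and $u_1=1$. Define $\Lambda_n=\frac12\log(u_n^2+u_{n+1}^2)$, which has bounded increments. As $\phi_n^\alpha=\phi_1^\alpha u_n(\epsilon_\alpha)$,
$$|x_\alpha-\Lambda_{n-\ell-1}(\epsilon_\alpha)|\le C\ell\quad\text{whenever }|\phi_n^\alpha|\ge L^{-2}.$$

Let $I_n(x)$ be the set of band energies with $\Lambda_{n-\ell-1}\le x$. Define $\tilde N(x)=\sum_{n\le L'}\mu_n(I_n(x))$, omitting sites within $\ell+1$ of either end. Amplitudes below $L^{-2}$ have total weight at most $L^{-2}$, so
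$$\tilde N(x-C\ell)-C\ell\le N_{L'}(x)\le\tilde N(x+C\ell)+C\ell.\tag{D1}$$

Let $\mu_n^\ell$ be the spectral measure at $n$ of the box $[n-\ell,n+\ell]$, and let $g^\ell=[\mu_n^\ell]$. The set $I_n(x)$ is independent of the fields in this box. It is a polynomial sublevel set, made of at most $L+1$ intervals.

Smooth its indicator with a Poisson kernel of width $\eta$. By spectral averaging, this changes either measure of the set by at most $CL\eta\log(1/\eta)$ on average. By the resolvent identity and localization, the two smoothed measures differ by at most $C\eta^{-2}e^{-c\ell}$ on average.

Choosing $\eta=e^{-c\ell/4}$ shows that $[|\mu_n(I_n)-\mu_n^\ell(I_n)|]$ is negligible. The same comparison with the infinite chain replaces $g^\ell(I_n)$ by $g(I_n)$. Up to an error of negligible mean,
$$\tilde N(x)=\int g(\epsilon)\,\#\{n:\epsilon\in I_n(x)\}\,d\epsilon+\sum_n(\mu_n^\ell-g^\ell)(I_n(x)).\tag{D2}$$

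### 2. Mean and fluctuations

Let $y_n(\epsilon)$ be the increment $\Lambda_n-\Lambda_{n-1}$ computed by starting from a fixed direction at site $n-\ell$. By contraction, it differs negligibly in mean from the true increment for $n>\ell$. Likewise, $[y_n]-1/\xi$ is negligible.

Apply Hoeffding's inequality on each residue class modulo $\ell+1$. Except with negligible probability at each $\epsilon$,
$$|\Lambda_n-\Lambda_m-(n-m)/\xi|\le\ell^2\sqrt{n-m}\qquad(0\le m<n\le L).\tag{D3}$$
The exceptional energies have negligible mean measure. At all other energies and for $x\ge1$,
$$\epsilon\in I_n(x)\iff n\le x\xi(\epsilon),\qquad\text{unless }|n-x\xi(\epsilon)|\le\ell^C\sqrt x.\tag{D4}$$

The first term of Eq. (D2) is therefore $[\min(L',x\xi)]+O(\ell^C\sqrt x)$. In the second term, the sites $n>\ell^Cx$ contribute negligibly. The others form $2\ell+1$ martingales with bounded increments, one for each residue class. Azuma's inequality bounds their sum by $\ell^C\sqrt x$, except with negligible probability.

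All $x_\alpha$ are at most $CL$. A union bound over integer $x$, monotonicity and Eq. (D1) prove part (a).

For part (b), take $L'=L$. Apply Eq. (D3) between $\lfloor x\xi\rfloor$ and the sites left undecided by Eq. (D4). This gives
$$\#\{n:\epsilon\in I_n(x)\}=x\xi-\xi\sum_{n\le x\xi}(y_n-[y_n])+O(\ell^Cx^{1/4}).$$

In the second term of Eq. (D2), replace $I_n(x)$ by the deterministic set $\bar I_n=\{\epsilon:\xi(\epsilon)\ge n/x\}$. The change is again a sum of $2\ell+1$ martingales. By Eq. (D4), its mean square is at most
$$C\ell\sum_n[g^\ell(I_n\triangle\bar I_n)]\le\ell^C\sqrt x.$$
This proves Eq. (8), with
$$F_n=(\mu_n^\ell-g^\ell)(\bar I_n)-\int_{\bar I_n}g\,\xi\,(y_n-[y_n])\,d\epsilon.$$

### 3. Lower bound on the variance

We reduce the bound to one for a linear eigenvalue statistic. Polynomial statistics were studied in Ref. [23]. The function needed here is
$$\varphi(t)=\int g(\epsilon)\,\xi(\epsilon)\log|\epsilon-t|\,d\epsilon.$$
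Its derivative is the Hilbert transform of a bounded, compactly supported function, so $\varphi'\in L^2$.

Moreover, $\varphi'$ is continuous in $h$ as an element of $L^2$. To see this, write $G_{00}(\epsilon)=1/(h_0-\Sigma)$ on the infinite chain. Spectral averaging gives $g(\epsilon)={\rm Prob}(|\Sigma|<h)/2h$. The law of $\Sigma$ has no atoms and, by contraction, is weakly continuous in $(\epsilon,h)$. Thus $g\xi$ is continuous in both variables.

Let $n_1=\lfloor x\xi_{\min}\rfloor$, and let $\mathsf h$ be the single-particle Hamiltonian on $[1,n_1]$. Consider a segment $\mathcal B$ of fixed length in the middle third of this interval. For $n\le n_1$, the set $\bar I_n$ is the whole band and the first term of $F_n$ vanishes. Up to negligible errors, $Z$ therefore depends on $\mathcal B$ only through $-\int g\xi\Lambda_{n_1}d\epsilon$.

The difference $\Lambda_{n_1}-\log|u_{n_1+1}|$ is a function of $u_{n_1+1}/u_{n_1}$ with a logarithmic singularity. This ratio has bounded density, and it forgets $\mathcal B$ by contraction. Since $u_{n_1+1}(\epsilon)\propto\det(\epsilon-\mathsf h)$,
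$$[Z\,|\,\mathcal B]=-[{\rm tr}\,\varphi(\mathsf h)\,|\,\mathcal B]+{\rm const}+o(1)\tag{D5}$$
in mean.

Let $\Delta$ be the change in ${\rm tr}\,\varphi(\mathsf h)$ when one field is altered. Interlacing gives $|\Delta|\le\int_{\rm band}|\varphi'|$. Approximating $\varphi'$ in $L^1$ by polynomials shows that $\Delta$ is a uniform limit of continuous functions of finitely many fields. It therefore extends continuously to the infinite chain.

**The function $\Delta$ does not vanish identically.**

*Proof.* Suppose that it does. Translating $\varphi$ is equivalent to shifting all the fields. Thus $\Delta$ also vanishes for a mollification of $\varphi$, if the fields lie in a slightly smaller interval.

Let $\psi$ be the derivative of the mollified function. Then $\psi(\mathsf h)_{00}=0$ for all such fields. Take $h_n=v+t\cos Qn$, and expand
$$\psi(e_q)=\sum_{m\ge0}\psi_m\cos mq,\qquad e_q=v+J\cos q.$$
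The derivative of $\psi(\mathsf h)_{00}$ at $t=0$ is
$$0=\int_0^{2\pi}\frac{dq}{2\pi}\,\frac{\psi(e_{q+Q/2})-\psi(e_{q-Q/2})}{e_{q+Q/2}-e_{q-Q/2}}=\frac1J\sum_{m\ {\rm odd}}\psi_m\frac{\sin(mQ/2)}{\sin(Q/2)}.$$
This holds for all $Q$, so every odd coefficient vanishes. Hence $\psi(v+e)=\psi(v-e)$ for $|e|\le J$ and all allowed $v$.

Differentiating in $v$ and in $e$ shows that $\psi$ is constant. The constant is zero because $\psi(\mathsf h)_{00}=0$. Removing the mollification, $\varphi$ is constant on the band. Then $g\xi$ is proportional to the arcsine density, which contradicts its boundedness. ∎

By continuity, there are a fixed segment length and an open set of its field values on which a one-site change gives $\Delta\ge c$, whatever the remaining fields are. This holds uniformly for $h$ near $h_*$.

By Eq. (D5), each such segment has ${\rm Var}\,[Z|\mathcal B]\ge c'$. Centred conditional expectations on disjoint segments are orthogonal projections of $Z$, and there are at least $cx$ such segments. Hence ${\rm Var}\,Z(x)\ge cx$, which completes the proof of Proposition 2.
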